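\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lcm}{\mathrm{lcm}}

\begin{document}
\title[Simple amalgams of free groups]
{Simple amalgams of free groups of rank two, and of all higher ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a simple group of the form $F_2 \ast_{F_k} F_2$ for every sufficiently large $k$.
More generally, let $m,n \ge 2$ and let $k$ be any sufficiently large integer allowed by
Schreier's index formula. We obtain three amalgams $F_m \ast_{F_k} F_n$: the first is simple,
the second has a single non-trivial proper normal subgroup, of index $2$, and the third is
SQ-universal without having a proper subgroup of finite index. We also show that any two
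integers $p,q \ge 3$ occur as the indices of the amalgamated subgroup in a simple amalgam of
finitely generated free groups. The bounds $m,n \ge 2$ and $p,q \ge 3$ are best possible.
\end{abstract}
\maketitle

\section{Introduction} \label{Intro}
Neumann asked in \cite{Neumann} whether an amalgam $F_m \ast_{F_k} F_n$ of finitely generated
free groups over a subgroup of finite index can be simple. Burger and Mozes \cite{BMII} found
such groups, of very large ranks, among the cocompact lattices in products of two trees.
The ranks have since been lowered several times. Rattaggi \cite{RatI} gave three amalgams
$F_9 \ast_{F_{81}} F_9$: a simple one, a non-simple one whose non-trivial normal subgroups all
have finite index, and a non-simple one without non-trivial finite quotients. Simple groups
$F_7 \ast_{F_{73}} F_7$, $F_7 \ast_{F_{49}} F_7$ and $F_3 \ast_{F_{11}} F_3$ are due to Rattaggi
\cite{RatII}, Bondarenko--Kivva \cite{BK} and Radu \cite{Radu}, respectively, and an amalgam
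$F_3 \ast_{F_{13}} F_3$ without non-trivial finite quotients is due to Bhattacharjee
\cite{Bhatta}. Radu also proved that each regular tree of valency at least $4$ is a factor of a
product of two trees with a simple cocompact lattice. As far as we know, no simple example had a
factor $F_2$, an amalgamated subgroup of index $3$, or a tree of valency $3$. See \cite{Caprace}
for a survey and \cite{LLM,AL} for later developments.

Here we determine all pairs of ranks, and all pairs of indices, of simple amalgams of finitely
generated free groups. For any $m,n \ge 2$ and any large $k$ such that $m-1$ and $n-1$ divide
$k-1$, we construct amalgams $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ of the form
$F_m \ast_{F_k} F_n$ with the three normal subgroup structures of \cite{RatI}, the last one being
even SQ-universal (Theorem~\ref{ThmRanks}). Alternatively, one may prescribe any two indices
$p,q \ge 3$ (Theorem~\ref{ThmIndices}). Behind both results is a statement on graphs: two finite
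connected bipartite graphs with the same valencies $r,s \ge 3$ always have a finite common cover
along which the amalgam of their fundamental groups is simple (Theorem~\ref{ThmCovers}).

We follow the strategy of Burger--Mozes. Infinite proper quotients are excluded by a normal
subgroup theorem, in our case that of Bader--Shalom \cite{BS}, and finite quotients are excluded,
as in \cite{RatI}, with the help of a non-residually finite group of Wise \cite{WiseI}.
Embedding Wise's square complex as a subcomplex would force both trees to have large valency.
We deform it instead until one of its trees has valency at most $3$, and then only immerse it.
Each further condition needed for simplicity is also encoded in a finite graph, and these graphs
are completed to a single common cover. No computer calculation is involved. On the other hand
our values of $k$ are large, and we do not improve on Radu's $k = 11$.

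\section{Construction of the groups $\Lambda(Y)$} \label{Def}
Graphs may have loops and multiple edges. Every edge has two orientations $e \ne \bar e$, the
\emph{star} $\St(x)$ is the set of oriented edges with origin $x$, and $|X|$ is the number of
unoriented edges of $X$. A map of graphs is an \emph{immersion} if it is injective on each star.
Immersions are injective on fundamental groups \cite{Stallings}. A \emph{circuit} is a finite
connected graph with all valencies equal to $2$.

Fix $r,s \ge 3$ and two finite connected graphs $X_1$, $X_2$ of one of the following kinds.
\begin{itemize}
\item[(I)] Both are bipartite, with vertices of type $0$ and valency $r$, and vertices of type
$1$ and valency $s$. In this case every graph mapped to $X_i$ is understood to be bipartite with
types $0$ and $1$, and the map to preserve types.
\item[(II)] Both are $r$-regular and not bipartite. In this case we put $s = r$ and regard all
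vertices as having the same type.
\end{itemize}
Let $A_i = \pi_1(X_i)$, and let $A_i^+$ be the subgroup of loops of even length.

A \emph{piece} is a finite graph $Y$ with two immersions $\alpha_i : Y \to X_i$. It is a
\emph{common cover} if $Y$ is connected and both maps are coverings. The \emph{label} of an
oriented edge $e$ is $(\alpha_1 e, \alpha_2 e)$. A \emph{vertex label} is a triple
$(x_1,x_2,\sigma)$, where $x_1 \in X_1$ and $x_2 \in X_2$ are vertices of the same type and
$\sigma : \St(x_1) \to \St(x_2)$ is a bijection. Each vertex $y$ of a common cover carries the
vertex label $(\alpha_1 y, \alpha_2 y, \sigma_y)$ given by $\sigma_y(\alpha_1 e) = \alpha_2 e$
for $e \in \St(y)$.

For a common cover $Y$, glue the two ends of $Y \times [0,1]$ to $X_1$ and $X_2$ by $\alpha_1$
and $\alpha_2$. This gives a finite square complex $K(Y)$ with fundamental group
\[
\Lambda(Y) = A_1 \ast_C A_2, \qquad C = \pi_1(Y).
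\]
Since the $\alpha_i$ are coverings, all vertex links of $K(Y)$ are complete bipartite graphs. Its
universal cover is therefore a product $T \times T'$ (see \cite{BMII,WiseII}), where $T$ is the
universal cover of $X_1$ and $X_2$, and $T'$ is the Bass--Serre tree of the amalgam. The
torsion-free group $\Lambda(Y)$ acts freely and cocompactly on $T \times T'$, preserving the
factors. Let $\Lambda(Y)^+$ be the subgroup preserving each of the two classes of the
bipartition of $T$. It has index $1$ in case (I) and index $2$ in case (II).

Two lemmas give us the freedom to prescribe parts of $Y$. The first is a standard fact on
non-backtracking walks.

\begin{Lemma} \label{LemPaths}
There is an $L \ge 2$ with the following property. If $e,f$ are oriented edges of $X_i$ and
$t \ge L$, then some reduced path of length $t$ begins with $e$ and ends with $f$, provided in
case {\rm (I)} that $t$ has the parity of the distance from the origin of $e$ to the terminus of
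$f$.
\end{Lemma}
\begin{proof}
Consider the Markov chain on oriented edges which moves from $e$ to a uniformly chosen $f$ such
that $ef$ is a reduced path. It is doubly stochastic, so every state is recurrent. As all
valencies are at least $3$, two edges with the same origin have a common predecessor. Since $X_i$
is connected, it follows that the chain is irreducible. If $d$ is its period, there is a function
from the oriented edges to $\mathbb{Z}/d\mathbb{Z}$ which increases by $1$ at each step. It
depends only on the origin of an edge, and comparing $e$ with $\bar e$ gives $d \mid 2$. Moreover
$d = 2$ exactly when $X_i$ is bipartite. The lemma now follows from the Perron--Frobenius theorem.
\end{proof}

We mostly use Lemma~\ref{LemPaths} as follows. Suppose that arcs of length at least $L$ are
attached to a graph $P$, compatibly with types, and that afterwards no valency exceeds the valency
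of the same type in $X_i$. Then every immersion $P \to X_i$ extends over the arcs. Note also that
every forest with valencies at most $3$ can be immersed in $X_i$.

The second lemma is proved by the counting argument familiar from Leighton's theorem
\cite{Leighton}.

\begin{Lemma} \label{LemComplete}
Let $P$ be a piece each of whose components has a vertex of valency at most $2$. Then $P$ is a
subgraph of a common cover whose two maps extend those of $P$.
\end{Lemma}
\begin{proof}
Joining components by long arcs, we may assume that $P$ is connected. Extend the partial bijection
of stars at each vertex of $P$ to a vertex label. Choose a large multiple $N$ of $(r-1)!(s-1)!$,
and add isolated labelled vertices until each vertex label of valency $d$ occurs exactly
$N/(d-1)!$ times. Regard a vertex labelled $(x_1,x_2,\sigma)$ as having a half-edge labelled
$(e,\sigma e)$ for each $e \in \St(x_1)$. Then each pair $(e_1,e_2)$ of oriented edges with
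origins of the same type labels exactly $N$ half-edges. The edges of $P$ match some half-edges
labelled $(e_1,e_2)$ with equally many labelled $(\bar e_1,\bar e_2)$. Match the remaining
half-edges with these two labels arbitrarily, and take the component containing $P$.
\end{proof}

Fix any common cover $Z$ and a non-separating oriented edge $f$ of $Z$, with label $(f_1,f_2)$.
We now describe five kinds of pieces.

\smallskip
\textbf{(P1)} For each vertex label, take a vertex with a full set of pendant edges realizing it.

\smallskip
\textbf{(P2)} Let $W$ be the group with generators $a_1,a_2,a_3,a_4,b_1,b_2,b_3$ and the twelve
relations
\begin{align*}
x b_1 &= b_2 y, & x b_2 &= b_1 x, & x b_3 &= b_3 y, \\
y b_1 &= b_3 x, & y b_2 &= b_1 y, & y b_3 &= b_2 x,
\end{align*}
where $(x,y)$ is $(a_1,a_2)$ or $(a_3,a_4)$. By a theorem of Wise
\cite[Main Theorem~5.5]{WiseI}, quoted here in the notation of \cite{RatI}, the element
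$w = a_2 a_1^{-1} a_3 a_4^{-1} \ne 1$ lies in every finite index subgroup of $W$.

Let $R_0$ be the rose with petals $a_1,\ldots,a_4$. Let $S_0$ be the graph with vertices
$b_1,b_2,b_3$ and with an edge from $b'$ to $b$ for each relation $ab = b'a'$. Sending this edge
to $a$, respectively to $a'$, defines two coverings $\varphi,\psi : S_0 \to R_0$. The presentation
complex of $W$ is obtained by gluing $S_0 \times [0,1]$ to $R_0$ along $\varphi$ and $\psi$.

The eight half-edges at a vertex of $R_0$ or $S_0$ fall into four pairs, according to whether they
are incoming or outgoing and whether they lie over $\{a_1,a_2\}$ or $\{a_3,a_4\}$. The essential
point is that $\varphi$ and $\psi$ sort the half-edges of $S_0$ in the same way. Replace each
vertex of both graphs by a copy of one fixed tree with two trivalent vertices and four leaves,
attaching each of the four kinds of pairs to its own leaf. The graphs become $3$-regular, and
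$\varphi,\psi$, extended by the identity on these trees, are still coverings.

Next subdivide each edge into $2L$ edges, and give all trivalent vertices the same type $\tau$.
By Lemma~\ref{LemPaths}, the graph obtained from $R_0$ has immersions $\iota_1$, $\iota_2$ into
$X_1$, $X_2$. Finally, attach pendant edges numbered $1,2,\ldots$ to each vertex of the two
graphs, so that its valency becomes $r$ or $s$ according to its type. Call the resulting graphs
$R$ and $S$. The maps $\varphi,\psi$ extend to coverings $S \to R$ which preserve the numbering,
and the $\iota_i$ extend to immersions $R \to X_i$. Our piece is $S \sqcup R$, with
\[
\alpha_1 = \iota_1 \varphi \sqcup \iota_1, \qquad \alpha_2 = \iota_2 \psi \sqcup \iota_2 .
\]
We take one such piece for each type $\tau$. Using one of them, view $w$ as a loop in $R$, and let
$N_i \ne 1$ be the normal closure of $\iota_i(w)$ in $A_i$.

\smallskip
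\textbf{(P3)} Every large even number is the length of a cyclically reduced loop representing a
conjugacy class in $N_2$. Indeed, let $u$ be one such loop and let $t \ge L$. For a suitable
cyclic shift $u'$ of $u$, Lemma~\ref{LemPaths} gives a reduced path $\gamma$ of length $t$ from
the origin of $u$ to the origin of $u'$, with prescribed first and last edges. As the valencies
are at least $3$, we can make $u \gamma u' \gamma^{-1}$ cyclically reduced. Its length is
$2|u| + 2t$.

Furthermore, $A_1^+$ has bases all of whose elements have arbitrarily large cyclically reduced
length. This is because only finitely many conjugacy classes have length below a given bound,
while a free group of rank at least $2$ has a basis whose image avoids any given finite subset of
the abelianization.

For each element of such a basis we can therefore form a circuit whose image under $\alpha_1$
represents the conjugacy class of that element, and whose image under $\alpha_2$ represents a
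class in $N_2$. (To match types, shift one of the two loops by an edge if necessary.) We take
these pieces, and the analogous ones with $X_1$ and $X_2$ interchanged.

\smallskip
\textbf{(P4)} As $A_1$ has rank at least $2$, there is an embedded circuit $g_1 \subset X_1$ not
containing $f_1$. Put the base point $x_1$ on it and regard $g_1$ also as an element of $A_1$.
Let $e_1$ be an edge of $g_1$, oriented so that its origin has the type of the origin of $f_2$.
Choose finitely many reduced loops $h \notin \langle g_1 \rangle$ which generate $A_1$ together
with $g_1$. Removing from $h$ its longest initial and terminal subpaths in $g_1$ leaves a path
$\gamma_h$ with endpoints on $g_1$ and with first and last edges outside $g_1$.

Let $O_1$ and $O_1'$ be circuits covering $g_1$ with degrees $\lambda$ and $\lambda+1$, and mark
on each an edge above $e_1$. For each $h$, attach to $O_1$ an arc mapped to $\gamma_h$, at two
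vertices above the endpoints of $\gamma_h$. We take $\lambda \ge 2$ so large that the attaching
vertices and the marked edge can be placed at mutual distances at least $L$ in $O_1$. This defines
a graph with an immersion $\alpha_1$ into $X_1$. It arises from a forest, formed by the arcs
$\gamma_h$ and the two marked edges, by attaching arcs of length at least $L$. Hence it has an
immersion $\alpha_2$ into $X_2$ for which both marked edges have the label $(e_1,f_2)$.

We take this piece and its analogue with $X_1$ and $X_2$ interchanged, using the same $\lambda$.
The latter involves a circuit $g_2 \subset X_2$ not containing $f_2$, circuits $O_2$ and $O_2'$,
and marked edges labelled $(f_1,e_2)$.

\smallskip
\textbf{(P5)} Take a single edge with label $(f_1,f_2)$.

\smallskip
By Lemma~\ref{LemComplete}, the disjoint union of all these pieces lies in a common cover $Y_*$.
We enlarge $Y_*$ by an operation similar to the joining of coset diagrams of Higman and Conder
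\cite{Conder}, and with the same aim of producing a cycle of prime length.

Let $Y$ and $U$ be common covers, and let $e \in Y$ and $e' \in U$ be oriented edges with the same
label, where $e'$ is non-separating. To \emph{insert} $(U,e')$ at $e$ means to form $Y \sqcup U$
and exchange the termini of $e$ and $e'$. The result is again a common cover, and the two new
edges have the old label. Call the components of $\alpha_i^{-1}(g_i)$ the \emph{lifts} of $g_i$.
They are circuits, each covering $g_i$ with some degree. If $\alpha_i e$ is not on $g_i$, the
insertion leaves the lifts of $g_i$ in $Y$ and $U$ as they are. Otherwise the lifts through $e$
and $e'$ merge, their degrees add up, and the other lifts are unchanged.

Choose a prime $\ell > \max\{|Y_*|, |Z|, \lambda^2\}$ and write
$\ell = \lambda + \nu\lambda + \nu'(\lambda+1)$ with integers $\nu,\nu' \ge 0$. Starting from
$Y_*$, do the following for $i = 1$ and for $i = 2$. Insert $\nu$ fresh copies of $Y_*$ with $e'$
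the marked edge of $O_i$, and $\nu'$ fresh copies with $e'$ the marked edge of $O_i'$. The first
of these insertions is made at the marked edge of the original $O_i$, and each later one at an
edge created by the preceding one. After that, insert in the same manner $j \ge 0$ copies of
$(Z,f)$, beginning at the edge (P5). Call the result $Y_j$. Since $f_i$ is not on $g_i$, it has
the following properties.
\begin{itemize}
\item[(a)] $|Y_j| = |Y_0| + j|Z|$.
\item[(b)] $Y_j$ contains the pieces (P1), (P2) and (P3).
\item[(c)] For $i = 1,2$, the circuit $O_i$ has become a lift of $g_i$ of degree $\ell$, with the
arcs $\gamma_h$ still attached. All other lifts of $g_i$ have degree less than $\ell$, and one of
them is $O_i'$.
\end{itemize}

To define $\Lambda_1$ and $\Lambda_2$, let $m,n \ge 2$ and $\mu = \lcm(m-1,n-1)$. For $\Lambda_1$,
let $\Theta$ consist of two vertices joined by three edges. For $\Lambda_2$, let $\Theta$ consist
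of two loops joined by an edge. Fix an epimorphism $\pi_1(\Theta) \to \mathbb{Z}$, which in the
second case kills one of the loops, and let $\Theta_d$ be the associated cyclic cover of degree
$d$. It is a $3$-regular graph with $3d$ edges and fundamental group $F_{d+1}$. It is bipartite in
the first case and contains a loop in the second. Put
\[
X_1 = \Theta_{m-1}, \qquad X_2 = \Theta_{n-1}, \qquad Z = \Theta_{\mu},
\]
and let $\Lambda_1$, respectively $\Lambda_2$, be the group $\Lambda(Y_j)$. This is an amalgam
$F_m \ast_{F_k} F_n$ with $k - 1 = |Y_j|/3$. The number $|Y_j|$ is divisible by $|X_1|$ and
$|X_2|$, hence by $3\mu = |Z|$. So by (a), every sufficiently large $k \equiv 1 \pmod{\mu}$ occurs
for some $j$. The third group will be derived from the first in the next section.

\section{Results and proofs} \label{Res}
A group is \emph{SQ-universal} if each countable group is a subgroup of one of its quotients.

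\begin{Theorem} \label{ThmRanks}
Let $m,n \ge 2$. For every sufficiently large $k$ such that $m-1$ and $n-1$ divide $k-1$, there
are amalgams $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ of the form $F_m \ast_{F_k} F_n$, with $F_k$ of
finite index in both factors, such that
\begin{itemize}
\item[$(1)$] $\Lambda_1$ is simple;
\item[$(2)$] $\Lambda_2$ has exactly one non-trivial proper normal subgroup, which is simple and
of index $2$;
\item[$(3)$] $\Lambda_3$ is SQ-universal and has no proper subgroup of finite index.
\end{itemize}
In particular, such amalgams $F_2 \ast_{F_k} F_2$ exist for all sufficiently large $k$.
\end{Theorem}

\begin{Theorem} \label{ThmIndices}
Let $p,q \ge 3$. For every sufficiently large $k$ such that $p$ and $q$ divide $k-1$, there is a
simple amalgam of two finitely generated free groups over a subgroup $F_k$ having index $p$ in the
first factor and index $q$ in the second.
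\end{Theorem}

Both will be deduced from the following result.

\begin{Theorem} \label{ThmCovers}
For all $X_1$, $X_2$, $Z$ as in Section~\ref{Def} and all $j \ge 0$, the group $\Lambda(Y_j)^+$ is
simple.
\end{Theorem}

We shall use this special case of the normal subgroup theorem of Bader and Shalom
\cite[Theorem~1.1]{BS}. \emph{Let $H$ and $H'$ be compactly generated, totally disconnected,
locally compact groups, neither discrete nor compact, in which every non-trivial closed normal
subgroup is cocompact and non-abelian. If $\Gamma < H \times H'$ is a cocompact lattice with dense
projections, then every non-trivial normal subgroup of $\Gamma$ has finite index.}
The next four lemmas serve to verify its hypotheses. The first is well known.

\begin{Lemma} \label{LemRF}
Let $\Gamma$ act freely and cocompactly on a product $T_1 \times T_2$ of locally finite trees,
preserving the factors. If the image of $\Gamma$ in $\Aut(T_1)$ is discrete, then $\Gamma$ is
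residually finite.
\end{Lemma}
\begin{proof}
The image is virtually free. The kernel has finite index in the stabilizer of a vertex of $T_1$,
so it acts freely and cocompactly on $T_2$ and is free of finite rank. Thus $\Gamma$ is virtually a
split extension with finitely generated free kernel and free quotient. Such extensions are
residually finite by a theorem of Mal'cev.
\end{proof}

In the following three lemmas, $\mathcal{T}$ is a locally finite tree with valencies at least $3$,
and $G < \Aut(\mathcal{T})$ preserves each of the two classes of the bipartition. Paths are
reduced and have positive length. The \emph{local group} at a vertex is the permutation group
induced by its stabilizer on its neighbours. If all local groups are $2$-transitive, then $G$ is
transitive on the edges, and on the paths of length $2$ ending in a given class.

For a finite subtree $D$, let $G[D]$ be the group of elements fixing all vertices at distance at
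most $1$ from $D$. If $y \notin D$ is adjacent to $x \in D$, let $\Pi(D,y)$ be the group induced by
$G[D]$ on the neighbours of $y$ other than $x$. The kernel of $G[D] \to \Pi(D,y)$ is
$G[D \cup \{y\}]$. Building up $D$ from $x$ one vertex at a time, we see that $G[D]$ is subnormal
in the stabilizer of the edge $xy$. Therefore
\begin{equation} \label{Subnormal}
\text{$\Pi(D,y)$ is subnormal in the stabilizer of $x$ in the local group at $y$.}
\end{equation}
For a path we write $\Pi(v_0,\ldots,v_t) = \Pi(\{v_0,\ldots,v_{t-1}\},v_t)$. Passing to a terminal
subpath can only enlarge this group. We say that $G$ has \emph{property $(*)$} if its local groups
are $2$-transitive and, for at least one of the two classes, $\Pi(v_0,\ldots,v_t)$ is transitive
for all paths ending in that class.

The first of the three lemmas adapts arguments from \cite{BMI}.

\begin{Lemma} \label{LemNormal}
If $G$ has property $(*)$, then every normal subgroup $N \ne 1$ of $G$ acts cocompactly on
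$\mathcal{T}$.
\end{Lemma}
\begin{proof}
Each local group of $N$ is normal in a $2$-transitive group, hence is trivial or transitive. If it
is transitive at one vertex, it is so at all vertices of that class. Then $N$ is transitive on the
other class, and we are done.

Otherwise $N$ acts freely, and an element $1 \ne g \in N$ is a translation. Take a vertex $v$ on
its axis, in the class given by $(*)$. There is an $h \in G$ which fixes $v$ and $gv$ and moves the
next vertex of the axis, hence moves $g^2 v$. But $g^{-1}hgh^{-1} \in N$ fixes $v$ and so is
trivial. Thus $h g^2 v = g^2 h v = g^2 v$, a contradiction.
\end{proof}

\begin{Lemma} \label{LemSym}
Suppose that all local groups of $G$ are full symmetric groups, and that for each class there are
arbitrarily long paths ending in that class whose group $\Pi$ contains a transposition. Then $G$
has property $(*)$.
\end{Lemma}
\begin{proof}
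We show by induction on $t$ that $\Pi(v_0,\ldots,v_t)$ is always the full symmetric group.
Edge-transitivity and the statement for shorter paths imply that $G$ is transitive on the paths of
length $t$ ending in a given class. So $\Pi(v_0,\ldots,v_t)$ contains a transposition. No proper
normal subgroup of a symmetric group contains a transposition, and \eqref{Subnormal} completes the
induction.
\end{proof}

For vertex-transitive groups, results like the next one are due to Burger--Mozes
\cite[Section~3.3]{BMI} and Trofimov \cite{Trofimov}. Our trees need not be regular, so we give a
proof.

\begin{Lemma} \label{LemAlt}
Suppose that $G$ is not discrete, that all valencies are at least $6$, and that all local groups
contain the alternating group. Then $G$ has property $(*)$.
\end{Lemma}
\begin{proof}
By \eqref{Subnormal}, each $\Pi(D,y)$ is trivial, alternating or symmetric, of degree at least $5$.
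Call a pair $(D,y)$, or a path, \emph{good} if its group $\Pi$ is non-trivial.

\emph{Step 1: if the paths from all vertices of $D$ to $y$ are good, then $(D,y)$ is good.}
We use induction on the size of $D$. If $D \cup \{y\}$ is a path, there is nothing to prove.
Otherwise this tree has two leaves $z_1,z_2$ different from $y$. The groups
$G[D \setminus \{z_1\}]$ and $G[D \setminus \{z_2\}]$ are normal in $G[D \setminus \{z_1,z_2\}]$,
so their commutator lies in their intersection $G[D]$. Each of them induces at least the
alternating group at $y$. As that group is perfect, $G[D]$ does so too.

\emph{Step 2: for one of the classes, all paths of length at most $4$ ending in it are good.}
Choose $1 \ne g \in G$ fixing the ball of radius $4$ around a vertex $o$. Let $y$ be a vertex
nearest to $o$ among those having a neighbour moved by $g$. Then $d(o,y) \ge 4$, and $g$ shows that
every terminal subpath of $[o,y]$ is good. Consider paths ending in the class of $y$. Those of
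length $1$, and those of length $2$, form one orbit each, so they are good. For a path
$v_0,\ldots,v_3$, it follows that $\Pi(v_3,v_2,v_1)$ is transitive. Hence the paths of length $3$
also form one orbit and are good. Given a path $v_0,\ldots,v_4$, we may therefore assume that
$v_1,\ldots,v_4$ is a terminal subpath of $[o,y]$. Then $v_0,\ldots,v_3$ are all nearer to $o$ than
$y$ is, and $g$ shows that the path is good.

\emph{Step 3: all paths ending in this class are good.}
Let $v_0,\ldots,v_t$ be a shortest counterexample, so that $t \ge 5$. Since $v_0,\ldots,v_{t-2}$ is
good, some element of $G$ carries our path to a path $v_0,\ldots,v_{t-2},v_{t-1}',v_t'$ with
$v_{t-1}' \ne v_{t-1}$, which is not good either. Put $D = \{v_1,\ldots,v_{t-1},v_{t-1}'\}$, and let
$E$ be the group induced by $G[D]$ on the set of all neighbours of $v_t$ and $v_t'$.

The vertices of $D \cup \{v_t'\}$ are at distance at most $\max\{t-1,4\} < t$ from $v_t$. By Step~1,
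the pair $(D \cup \{v_t'\},v_t)$ is good, and so is $(D \cup \{v_t\},v_t')$. Hence $E$ contains a
direct product of two alternating groups as a normal subgroup, and has two non-abelian composition
factors. On the other hand $G[D \cup \{v_0\}]$ has trivial image in $E$, because neither of the two
paths is good. So $E$ is a quotient of $\Pi(D,v_0)$, which has at most one non-abelian composition
factor. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCovers}]
Write $Y = Y_j$, $\Lambda = \Lambda(Y)$ and $\Gamma = \Lambda^+$.

\emph{The image of Wise's group.}
For a piece (P2), let $M$ be the square complex obtained by gluing $(S \sqcup R) \times [0,1]$ to
two copies of $R$, along $\varphi \sqcup \mathrm{id}$ and $\psi \sqcup \mathrm{id}$. Collapsing
$R \times [0,1]$ to $R$, and then collapsing the pendant edges and the trees which replaced the
vertices, is a homotopy equivalence from $M$ to the presentation complex of $W$. So
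$\pi_1(M) = W$. The maps $\iota_1,\iota_2$ and the inclusion $S \sqcup R \subset Y$ define a map of
square complexes $M \to K(Y)$, and thus a homomorphism $\rho : W \to \Lambda$. The element $\rho(w)$
is conjugate to both $\iota_1(w) \in A_1$ and $\iota_2(w) \in A_2$. By Wise's theorem, $N_1$ and
$N_2$ have trivial image in every finite quotient of $\Lambda$. In particular $\Lambda$ and $\Gamma$
are not residually finite. By Lemma~\ref{LemRF}, the images of $\Gamma$ in $\Aut(T)$ and in
$\Aut(T')$ are not discrete.

\emph{The action on $T'$.}
The local groups of $\Lambda$ on $T'$ are the monodromy groups of the coverings $\alpha_1$ and
$\alpha_2$. We treat $\alpha_1$, the other case being the same. Consider the transitive action of
$A_1$ on $\Omega = \alpha_1^{-1}(x_1)$. The cycles of $g_1$ correspond to its lifts. By (c), the
element $z = g_1^{(\ell-1)!}$ acts as a single $\ell$-cycle, and
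$|\Omega| \ge \ell + \lambda + 1 \ge \ell + 3 \ge 6$. Take $C$ to be the stabilizer of a point
$\omega$ of this cycle. Travelling from $\omega$ along the long lift, across the arc $\gamma_h$ and
back along the lift, we find an element of $C$ in $\langle g_1 \rangle h \langle g_1 \rangle$.
Hence $\langle C, g_1 \rangle = A_1$.

Let $\Delta \ni \omega$ be a block of imprimitivity with at least two points. If $z$ did not
preserve $\Delta$, it would move $\ell$ blocks, hence at least $2\ell$ points. So $z$ preserves
$\Delta$, and $\Delta$ contains the whole $\ell$-cycle. Then $g_1$ and $C$ both preserve $\Delta$,
which gives $\Delta = \Omega$. The action is therefore primitive. By Jordan's theorem
\cite[Theorem~13.9]{Wielandt}, a primitive group containing a cycle of prime length with at least
three fixed points contains the alternating group. The local groups of $\Gamma$ have index at most
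$2$ in those of $\Lambda$, so they contain it as well. By Lemma~\ref{LemAlt}, the image of $\Gamma$
in $\Aut(T')$ has property $(*)$.

\emph{The action on $T$.}
Let $v$ be a vertex of $T$, and choose a vertex $v'$ of $T'$ such that $(v,v')$ lies above a vertex
$x$ of $X_1$. Two vertices $y,y'$ of $Y$ above $x$ with the same image in $X_2$ give a loop in
$K(Y)$, formed by $\{y\} \times [0,1]$ and $\{y'\} \times [0,1]$. With $(v,v')$ as base point, the
corresponding deck transformation fixes $v$, so it lies in $\Gamma$, and it acts on
$\St(v) \cong \St(x)$ as $(\sigma_{y'}^{-1}\sigma_y)^{\pm 1}$. By (P1), all local groups of $\Gamma$
on $T$ are full symmetric groups.

Now consider the piece (P2) for the type $\tau$. The universal cover of $M$ is the product of the
universal cover $\tilde R$ of $R$ with another locally finite tree. The action of $W$ on $\tilde R$
preserves the numbering of the pendant edges, since $\varphi$ and $\psi$ do. The map $M \to K(Y)$
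respects the two directions of edges, so it lifts to a product map. Its first factor is a lift of
$\iota_1$, hence a $\rho$-equivariant embedding $\tilde R \to T$.

By Lemma~\ref{LemRF}, some $g \in W$ acts non-trivially on $\tilde R$ while fixing an arbitrarily
large ball around a given vertex $o$, which we take not to be a leaf. Let $y$ be a vertex nearest
to $o$ having a neighbour moved by $g$. At $y$, the element $g$ fixes the edge towards $o$ and all
pendant edges, and at most two further edges exist. So $g$ exchanges exactly two edges at $y$, and
$y$ comes from a trivalent vertex and has type $\tau$. No vertex of $[o,y]$ is a leaf, so their
stars in $\tilde R$ are their full stars in $T$. Thus $\rho(g) \in \Gamma$ gives a transposition in
the group $\Pi$ of the path $[o,y] \subset T$. In case (I) the two values of $\tau$ account for both
classes of $T$. In case (II) we reach the other class by conjugating with an element of
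$\Lambda \setminus \Gamma$. By Lemma~\ref{LemSym}, the image of $\Gamma$ in $\Aut(T)$ has property
$(*)$.

\emph{Infinite quotients.}
Let $H$ and $H'$ be the closures of the images of $\Gamma$ in $\Aut(T)$ and $\Aut(T')$. They are
totally disconnected and not discrete. They act properly and cocompactly on the trees, so they are
compactly generated and not compact. The group $\Gamma$ is a cocompact lattice in $H \times H'$ with
dense projections. Property $(*)$ passes to $H$ and $H'$. By Lemma~\ref{LemNormal}, a non-trivial
closed normal subgroup of either group acts cocompactly on the corresponding tree. It is therefore
cocompact, and it contains a non-abelian free group. By the theorem of Bader and Shalom, every
non-trivial normal subgroup of $\Gamma$ has finite index.

\emph{Finite quotients.}
By (P3), each element of a basis of $A_1^+$ is conjugate in $\Lambda$ to an element of $N_2$, and
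likewise for $A_2^+$ and $N_1$. So $A_1^+$ and $A_2^+$ have trivial image in every finite quotient
of $\Lambda$. In case (I) such a quotient is trivial. In case (II), the subgroup $C$ is maximal in
$A_1$ and has index greater than $2$, so it contains a loop of odd length. This loop represents the
non-trivial element of both $A_1/A_1^+$ and $A_2/A_2^+$, so the quotient has order at most $2$. In
both cases no finite quotient of $\Lambda$ has order greater than $[\Lambda : \Gamma]$. Hence
$\Gamma$ has no proper subgroup of finite index, and it is simple.
\end{proof}

For the third group we need two facts on free groups. The first is M.~Hall's theorem with control
of the index, proved as in \cite{Stallings}.

\begin{Lemma} \label{LemFree}
Let $F$ be a non-abelian free group of finite rank, and let $H$ be a finitely generated subgroup of
infinite index.
\begin{itemize}
\item[(i)] For every sufficiently large $p$, the group $H$ is a free factor of a subgroup of index
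$p$ in $F$.
\item[(ii)] If $1 \ne N \lhd F$ and $g \in F$, then there is a non-trivial $g' \in gN$ such that
$\langle H,g' \rangle = H \ast \langle g' \rangle$ and this subgroup has infinite index.
\end{itemize}
\end{Lemma}
\begin{proof}
Represent $H$ by a finite connected based graph immersed in the rose. This immersion is not a
covering, so we can attach trees to the graph while keeping it immersed. For (i), attach a path so
that there are exactly $p$ vertices, and complete the partial permutation of the vertices defined
by each generator to a permutation.

For (ii), attach a tree so as to create two new leaves, and let $u_1,u_2$ be the words read along
reduced paths from the base point to them. Conjugating a cyclically reduced element of
$N \setminus \{1\}$ by a suitable word beginning with $u_i$, we obtain $c_i \in N$ all of whose
non-zero powers begin with $u_i$ and end with $u_i^{-1}$. After inverting $c_2$ if necessary, the
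sequences $c_1^{-t}$ and $g c_2^{t}$ converge to different ends of $F$ as $t \to \infty$. The
cancellation in $g' = c_1^t g c_2^t$ is then bounded independently of $t$. So for large $t$, the
reduced form of $g'$ is $u_1 v u_2^{-1}$ with $v$ of length at least $2$. Join the two leaves by an
arc reading $v$. The new graph is immersed, has a vertex of valency $2$, and represents
$H \ast \langle g' \rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRanks}]
Let $\Lambda_1$ and $\Lambda_2$ be the groups defined at the end of Section~\ref{Def}.

$(1)$ Here we are in case (I), so $\Lambda_1 = \Lambda_1^+$ is simple by Theorem~\ref{ThmCovers}.

$(2)$ Here we are in case (II), so $\Lambda_2^+$ is simple and has index $2$. As $\Lambda_2$ is
torsion-free, every non-trivial normal subgroup meets $\Lambda_2^+$ non-trivially and therefore
contains it.

$(3)$ We prescribe a quotient, in the spirit of the Rips construction \cite{Rips}. Fix a simple
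group $\Lambda_0 = F_2 \ast_{C_0} F_2$ given by (1). By \cite[Theorem~1.4 and Corollary~1.2]{AMO},
two finitely generated non-elementary groups which are hyperbolic relative to proper subgroups
have an SQ-universal common quotient, obtained from their free product by adding finitely many
relations. Applied to $F_2$ and $\Lambda_0 \ast \Lambda_0$, this gives a finitely presented,
$2$-generated, SQ-universal group $Q$ without non-trivial finite quotients.

Put $A = F_m$ and $B = F_n$, and choose epimorphisms $\pi_A : A \to Q$ and $\pi_B : B \to Q$. Their
kernels are non-trivial normal subgroups of infinite index. So we can embed the first factor $F_2$
of $\Lambda_0$ in $\ker \pi_A$, and the second in $\ker \pi_B$. Let $N_A \lhd A$ and $N_B \lhd B$ be
the normal closures of the images. Let $H_A < A$ and $H_B < B$ be the two images of $C_0$, and let
$\theta : H_A \to H_B$ be their identification.

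Choose a finite list of pairs $(g,h) \in A \times B$ with $\pi_A(g) = \pi_B(h)$, such that the first
entries generate $A$, and such that the list includes the pairs $(1,h)$ for $h$ in a finite normal
generating set of $\ker \pi_B$. For each pair in turn, apply Lemma~\ref{LemFree}(ii) to adjoin a new
free generator $g' \in gN_A$ to $H_A$ and a new free generator $h' \in hN_B$ to $H_B$, and set
$\theta(g') = h'$. In the end $\theta : H_A \to H_B$ is an isomorphism between finitely generated
subgroups of infinite index, $\pi_B \theta = \pi_A$ on $H_A$, and both subgroups map onto $Q$.

For $k$ as in the theorem, Lemma~\ref{LemFree}(i) gives subgroups $H_A \ast E_A < A$ and
$H_B \ast E_B < B$ of indices $(k-1)/(m-1)$ and $(k-1)/(n-1)$. Both have rank $k$, so $E_A$ and $E_B$
have equal ranks. Multiplying their basis elements by suitable elements of $H_A$ and $H_B$, we may
assume that $E_A < \ker \pi_A$ and $E_B < \ker \pi_B$. Extend $\theta$ by any isomorphism
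$E_A \to E_B$, and let $\Lambda_3$ be the amalgam of $A$ and $B$ along this extension. The maps
$\pi_A$ and $\pi_B$ induce an epimorphism $\Lambda_3 \to Q$, so $\Lambda_3$ is SQ-universal.

The two embeddings of $F_2$ induce a homomorphism $\Lambda_0 \to \Lambda_3$. Hence $N_A$ and $N_B$
become trivial in any finite quotient of $\Lambda_3$, and $g = h$ holds there for every pair of our
list. Such a finite quotient is consequently a quotient of $B/\ker \pi_B \cong Q$, and is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIndices}]
Let $\mu = \lcm(p,q)$. Let $X$ have $\mu/p$ vertices of type $0$ and $\mu/q$ vertices of type $1$,
with $\gcd(p,q)$ edges between any two vertices of different types. Its valencies are $p$ and $q$,
and $|X| = \mu$. Apply Theorem~\ref{ThmCovers} with $X_1 = X_2 = Z = X$. As shown in its proof, the
simple group $\Lambda(Y_j)$ has transitive local groups on $T$. It therefore acts on $T$
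edge-transitively and without inversions, and is the amalgam of two adjacent vertex stabilizers
over an edge stabilizer, which has indices $p$ and $q$ in them. These three groups act freely and
cocompactly on $T'$, so they are free of finite rank. The quotient of $T'$ by the edge stabilizer
has one vertex for each edge of $X_1 \sqcup X_2$ and one edge for each square of $K(Y_j)$. The rank
$k$ of the edge stabilizer thus satisfies $k - 1 = |Y_j| - 2\mu$. By (a), this number runs through
all sufficiently large multiples of $\mu$.
\end{proof}

We end with two remarks on the scope of these results.

\begin{Remark}
Except for the size of $k$, the numerical hypotheses of Theorem~\ref{ThmRanks}(1) and
Theorem~\ref{ThmIndices} are necessary. Let $F_m \ast_{F_k} F_n$ be simple, with $m,k,n$ finite and
$F_k$ proper in both factors. If $F_k$ had infinite index in a factor, the amalgam would be
SQ-universal by \cite[Corollary~2]{Schupp}. So the indices $p,q$ are finite, and
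$k - 1 = p(m-1) = q(n-1)$. If $m = 1$, then $k = n = 1$ and the abelianization is infinite. If
$p = 2$, killing $F_n$ leaves a quotient of order $2$. Hence a pair $(m,n)$ occurs as the ranks of
a simple amalgam if and only if $m,n \ge 2$, and a pair $(p,q)$ occurs as its indices if and only if
$p,q \ge 3$. Both minima are attained by a single group: for all large $d$, the group $\Lambda_1$
with $m = n = 2$ and $k = d+1$ is a simple cocompact lattice in the product of the $3$-regular and
the $d$-regular tree, and its two splittings are
\[
F_2 \ast_{F_{d+1}} F_2 \;\cong\; F_{d-1} \ast_{F_{3d-5}} F_{d-1}.
\]
\end{Remark}

\begin{Remark}
Our lower bounds for $k$ depend on $(m,n)$, respectively on $(p,q)$, and we have not tried to make
them small. We do not know the least $k$ for which some $F_2 \ast_{F_k} F_2$ is simple. Nor do we
know whether all but finitely many of the triples $(m,k,n)$ which satisfy the conditions of the
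preceding remark are realized by simple amalgams.
\end{Remark}

\end{document}
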